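\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bW}{\mathbb W}
\newcommand{\bX}{\mathbb X}
\newcommand{\bM}{\mathbb M}
\newcommand{\bN}{\mathbb N}
\newcommand{\bV}{\mathbb V}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\sfC}{\mathsf C}
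\newcommand{\D}{\mathsf D}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\BIc}{\mathrm{BI}^{\mathrm{ch}}}
\newcommand{\CobI}{\mathrm{CobI}}
\DeclareMathOperator{\Fg}{Fg}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Dat}{Dat}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title{Closed $4$-manifolds in the $\infty$-categorical instanton TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we remove the boundary condition from Ye's $\infty$-categorical instanton TQFT. We construct a duality-preserving symmetric monoidal functor $CI:\BIc\to\D$ to $2$-periodic chain complexes over $\Z$. The morphisms of $\BIc$ are arbitrary cobordisms, with chambers on their closed components. Chambers are defined through the intersection form, and the space of chambers is a weak product of spheres. On closed $4$-manifolds the functor gives Donaldson invariants of families.

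We also determine how much of the theory survives without chambers. On a cobordism category whose closed components have $b^+\ge n$, the TQFT exists modulo homotopy groups of degree greater than $\ell$ if and only if $\ell<2\lfloor n/2\rfloor$. In particular, no lower bound on $b^+$ can replace the chambers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atiyah's axioms for a topological quantum field theory (TQFT) \cite{Ati} were modeled in part on the relation between Donaldson invariants and instanton Floer homology. They compute the invariant of a closed manifold by cutting it in two and pairing the invariants of the halves. In categorical terms, a cobordism out of the empty manifold has to be composed with a cobordism into it. We study this composition for instanton theory at the level of $\infty$-categories.

Our setting is that of Kronheimer--Mrowka \cite[\S5]{KMunknot} and Ye \cite{Ye}. Objects $\bY=(Y,P,\phi,J)$ and cobordisms $\bW=(W,\bfP,\Phi,\bfJ):\bY_0\to\bY_1$ are as follows.
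\begin{itemize}
\item $Y$ is a closed oriented $3$-manifold with an $SO(3)$-bundle $P$, a subgroup $\phi\subset H^1(Y;\Z/2)$, and a translation-invariant almost complex structure $J$ on $\R\times Y$.
\item The object is \emph{non-integral}: each component of $Y$ contains a closed oriented \emph{witness surface} $\Sigma$ with $w_2(P)[\Sigma]\ne0$ and $\phi|_\Sigma=0$.
\item $W$ is an oriented cobordism over which $\bfP$ and $\bfJ$ extend the bundles and almost complex structures. The subgroup $\Phi\subset H^1(W;\Z/2)$ restricts onto $\phi_0$ and onto $\phi_1$.
\item The subgroup of a composite consists of all classes whose restrictions lie in the subgroups of the two factors.
\end{itemize}
These form a symmetric monoidal $\infty$-category with duality $\BI$, whose mapping spaces classify families of cobordisms. Its homotopy category is denoted by $\CobI$. In the subcategory $\BI^{\partial_+}$ every component of a cobordism must meet the outgoing boundary, in $\BI^{\partial_-}$ it must meet the incoming boundary, and in $\BI^\partial$ it must meet both.

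Let $\D$ be the $\infty$-category of $2$-periodic complexes of finitely generated free abelian groups. Ye \cite[Theorem 1.1]{Ye} lifted the instanton homology functor $I$ to duality-preserving symmetric monoidal functors from $\BI^\partial$ and $\BI^{\partial_\pm}$ to $\D$. None of these three categories contains a nonempty closed $4$-manifold, or both the evaluation and the coevaluation of a nonempty object.

The difficulty with a closed component $X$ is that it can carry reducible instantons. Suppose for the moment that $\Phi=0$ and that all homology groups are torsion-free. A \emph{wall} is an integral lift $\zeta$ of $w_2(\bfP)$ with
\[
-\tfrac34\bigl(\chi(X)+\sigma(X)\bigr)\le\zeta^2<0 .
\]
Up to homotopy, a \emph{chamber} assigns to each wall a nonzero vector in $H^+(X)$, which is odd in $\zeta$ and equals $\zeta^+$ for all but finitely many walls. If $b^+=1$, it chooses a side of each wall. The general case is Definition \ref{def:chamber}. Our main result says that this topological datum is all that is needed.

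\begin{theorem}[Proposition \ref{prop:category} and Theorem \ref{thm:functor}]\label{thm:main}
There are a symmetric monoidal $\infty$-category with duality $\BIc$ and duality-preserving symmetric monoidal functors
\[
\BI\xleftarrow{\ \Fg\ }\BIc\xrightarrow{\ CI\ }\D
\]
with the following properties.
\begin{enumerate}[leftmargin=*]
\item The functor $\Fg$ is essentially surjective. On mapping spaces, its homotopy fiber over any cobordism $\bW$ is the nonempty space $\Ch(\bW)$ of chambers. This is a weak product of spheres, and it is a point if $W$ has no closed component. In particular, $\Fg$ is an equivalence over $\BI^{\partial_\pm}$, and the objects of $\BIc$ with $\phi=0$ are dualizable.
\item The functor $CI$ sends an object to its instanton Floer complex, and a regular family of cobordisms to its parametrized count of instantons. For a cobordism without closed components, it induces the map $I(\bW)$ on homology.
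\end{enumerate}
\end{theorem}

One would prefer a functor on $\BI$ itself, or at least on cobordisms whose closed components have large $b^+$. To formulate this, let $\BI^{(n)}\subset\BI$, for $n\ge1$, consist of the cobordisms in which
\begin{itemize}
\item every component without outgoing boundary has $b^+\ge n-1$, and
\item every closed component has $b^+\ge n$.
\end{itemize}
In the presence of torsion or of subgroups, $b^+$ is replaced by the number in \eqref{eq:b}. Then $\BI^{(n)}$ is a symmetric monoidal subcategory containing $\BI^{\partial_+}$. Write $\D_{\le\ell}$ for the $\infty$-category obtained from $\D$ by killing the homotopy groups of all mapping spaces in degrees greater than $\ell$.

\begin{theorem}[Propositions \ref{prop:exist} and \ref{prop:nonexist}]\label{thm:sharp}
Let $n\ge1$ and $\ell\ge0$. The symmetric monoidal functor $CI:\BI^\partial\to\D_{\le\ell}$ extends to a symmetric monoidal functor $\BI^{(n)}\to\D_{\le\ell}$ if and only if
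\[
\ell<2\lfloor n/2\rfloor .
\]
In particular, there is no $n$ for which $CI$ extends to a symmetric monoidal functor $\BI^{(n)}\to\D$.
\end{theorem}

Thus the classical hypothesis $b^+\ge2$ gives a TQFT of ordinary categories, but no hypothesis of this kind gives one of $\infty$-categories. The first obstruction is already visible on homology.

\begin{corollary}\label{cor:field}
Over any field $\Bbbk$, the symmetric monoidal functor $I(-;\Bbbk)$ on $\CobI^\partial$ has no symmetric monoidal extension to $\CobI$. Hence the functor of \cite[Theorem 1.1]{Ye} has no symmetric monoidal extension to $\BI$.
\end{corollary}

\begin{remark}
Restricting Theorem \ref{thm:main} to $\BI^\partial$ and $\BI^{\partial_\pm}$ gives functors with the properties asserted in \cite[Theorem 1.1]{Ye}. They are built from the same counts, but we do not compare their higher coherence data with those of \cite{Ye}. Throughout, $CI$ denotes the functor constructed here.
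\end{remark}

\begin{remark}
A closed component may have reducible instantons for every metric, as happens when $w_2(\bfP)=0$. We call such components \emph{degenerate}; see Definition \ref{def:chamber}. They contain no non-integral hypersurface, so composition never creates them. By convention they carry no chamber and have the value zero, and we claim no invariant for them.
\end{remark}

\begin{remark}
Chambers for $b^+=1$ go back to Donaldson \cite{DonIrr} and Kotschick--Morgan \cite{KoM}. G\"ottsche--Zagier \cite{GZ} compared the chambers determined by two classes of square zero, and the computation behind Corollary \ref{cor:field} is an instance of this classical wall-crossing. Donaldson invariants of families were studied by Ruberman \cite{Rub} and Konno \cite{Kon}. Their counts are the values of $CI$ on closed manifolds when $b^+$ is so large that the chamber is unique. In Seiberg--Witten theory for families, a chamber is a section of the sphere bundle of $H^+$ \cite{LL}. Our definition is an analogue with one sphere for each pair of walls $\pm\zeta$.
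\end{remark}

We now outline the construction. We compose cobordisms with metrics and perturbations by joining them along a neck of infinite length, as in \cite{AGV}. The \emph{defect} of such a datum measures how negative the index of a solution can be. It is upper semicontinuous, it is additive under composition and disjoint union, and it is at most $k$ in a generic $k$-parameter family. It therefore filters the mapping spaces much as a skeletal filtration would. Counting instantons is a strict dg functor on the associated cellular complexes, and a formal argument supplies all higher coherences. To identify the fibers of $\Fg$, we introduce perturbations that move each wall independently of the others.

For the negative part of Theorem \ref{thm:sharp}, we construct for each even $k$ a family of closed manifolds with $b^+=k+1$ over the torus $T^k$. Cutting it along $S^1\times S^2$ gives the value $0$, while cutting it along $T^3$ gives $\pm4^k$. The mechanism is adapted from Ruberman's one-parameter computation \cite{Rub}, and similar families over tori appear in \cite{Kon,BK}. We use different diffeomorphisms because the families must be almost complex.

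\subsection*{Organization of the remaining sections}
The formal argument is given in \S\ref{sec:prelim}. In \S\ref{sec:category}, we define chambers, perturbations, and the $\infty$-category $\BIc$. In \S\ref{sec:functor}, we construct $CI$. Theorem \ref{thm:sharp} and Corollary \ref{cor:field} are proved in \S\ref{sec:sharp}.

\section{Preliminaries on \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:prelim}

In this section, we show how a filtration turns a strict dg functor into a functor of $\infty$-categories.

\subsection{Enrichment and units}\label{subsec:enrich}
We use enriched $\infty$-categories in the sense of Gepner--Haugseng \cite{GH}, together with the following two facts.

First, applying a lax symmetric monoidal functor $\mathcal V\to\mathcal V'$ to the morphism objects of a symmetric monoidal $\mathcal V$-enriched $\infty$-category gives a symmetric monoidal $\mathcal V'$-enriched $\infty$-category \cite{GH,Law}. A lax symmetric monoidal natural transformation is such a functor with target $\operatorname{Fun}(\Delta^1,\mathcal V')$, so it gives a symmetric monoidal functor that is the identity on objects. These operations commute with passage to opposite categories. They therefore preserve dualities, which are homotopy fixed point structures for that involution.

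Second, units are a property. A non-unital Segal space is \emph{quasi-unital} if there is a family of endomorphisms, parametrized by the space of objects, such that composition with it on either side is homotopic to the identity. The forgetful functor identifies Segal spaces with quasi-unital Segal spaces and the maps that preserve quasi-units \cite[Theorem 1.1]{Hau}. This identification respects products and opposites, and hence symmetric monoidal structures and dualities.

Let $\sfC$ be the dg category of $2$-periodic complexes of finitely generated free abelian groups, with the Koszul tensor product and the graded dual. We regard its mapping complexes as $\Z$-graded. Let $\Omega^\infty$ be the right adjoint of the chain functor from spaces to the derived $\infty$-category of $\Z$. It is lax symmetric monoidal. Applying it to the mapping complexes of $\sfC$ gives the dg nerve $\D$ \cite[\S1.3.1]{HA}, with the symmetric monoidal structure and duality that we use.

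\subsection{Filtered spaces}
A \emph{filtered simplicial set} $\cX$ is a sequence $\cX_0\subset\cX_1\subset\cdots$. We write $|\cX|$ for its union and set $\cX_{-1}=\varnothing$. The tensor product has $k$-th term $\bigcup_{i+j=k}\cX_i\times\cX'_j$. Inverting the termwise weak equivalences gives the symmetric monoidal $\infty$-category of \emph{filtered spaces}.

\begin{definition}
The \emph{cellular complex} of $\cX$ is $\Cell_k(\cX)=H_k(\cX_k,\cX_{k-1})$, with the boundary map of the triple. We call $\cX$ \emph{skeletal} if $H_j(|\cX|,\cX_k)=0$ whenever $j\le k$.
\end{definition}

The cross product makes $\Cell$ a lax symmetric monoidal functor to the ordinary category of chain complexes. If $\cB$ is enriched in filtered spaces, then $\Cell(\cB)$ is therefore an ordinary dg category.

\begin{proposition}\label{prop:formal}
Let $\cB$ be a symmetric monoidal $\infty$-category with duality, enriched in filtered spaces, whose morphism objects are skeletal. A duality-preserving symmetric monoidal dg functor $m:\Cell(\cB)\to\sfC$ induces a duality-preserving symmetric monoidal functor $|\cB|\to\D$.

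If $K$ is a $\Delta$-complex filtered by its skeleta and $K\to\cB(x,y)$ is a filtered map, then the resulting map $K\to\Map_\D(mx,my)$ is adjoint to the chain map
\[
C_*(K)\longrightarrow\Cell(\cB(x,y))\xrightarrow{\ m\ }\Hom_\sfC(mx,my).
\]
\end{proposition}

\begin{proof}
Write $C_*$ for normalized chains. Following Deligne's d\'ecalage \cite{Del}, put
\[
\Dec_k(\cX)=\{z\in C_k(\cX_k)\mid\partial z\in C_{k-1}(\cX_{k-1})\}.
\]
These subcomplexes are preserved by the shuffle product. Hence
\[
C_*(|\cX|)\longleftarrow\Dec(\cX)\longrightarrow\Cell(\cX)
\]
are lax symmetric monoidal natural transformations. The definition gives
\[
H_k(\Dec(\cX))=\operatorname{im}\bigl(H_k(\cX_k)\to H_k(\cX_{k+1})\bigr).
\]
Thus all three functors send termwise weak equivalences to quasi-isomorphisms, and the diagram descends to filtered spaces \cite[Appendix A]{NS}. If $\cX$ is skeletal, then $H_k(\cX_k)\to H_k(|\cX|)$ is surjective and $H_k(\cX_{k+1})\to H_k(|\cX|)$ is bijective. The left arrow is then a quasi-isomorphism.

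By \S\ref{subsec:enrich}, we obtain duality-preserving symmetric monoidal functors
\[
|\cB|\longrightarrow\Omega^\infty C_*|\cB|\xleftarrow{\ \simeq\ }\Omega^\infty\Dec(\cB)\longrightarrow\Omega^\infty\Cell(\cB)\xrightarrow{\ m\ }\D,
\]
the first of which is the unit of the adjunction. Inverting the equivalence gives the functor. The last assertion follows by naturality, because the three complexes agree for $K$.
\end{proof}

\section{\texorpdfstring{$\infty$}{Infinity}-cobordism category with chambers}\label{sec:category}

In this section, we build a cobordism category enriched in filtered spaces and extract $\BIc$ from it. A space of geometric structures always means the simplicial set of smooth families over the compact simplices $\Delta^q$. A family over a finite $\Delta$-complex is smooth on each simplex.

\subsection{Walls and chambers}
Let $Z$ be a component of a cobordism $\bW$, and let $u\in\Phi|_Z$. Write $\Z_u$ and $\R_u$ for the local systems with monodromy $u$. They are canonical up to sign, which affects nothing below. Let $b_u^+(Z)$ be the maximal dimension of a positive subspace of $H_2(Z;\R_u)$. Let $\Lambda_u\subset H^2(Z;\R_u)$ be the image of the set of classes in $H^2(Z;\Z_u)$ that reduce to $w_2(\bfP)+u^2$. The number used in the definition of $\BI^{(n)}$ is
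\begin{equation}\label{eq:b}
b(Z)=\min\{b_u^+(Z)\mid u\in\Phi|_Z,\ \Lambda_u\ne\varnothing\},\qquad\min\varnothing=\infty .
\end{equation}

\begin{definition}\label{def:chamber}
Let $X$ be a closed component and put $C_X=\frac34(\chi(X)+\sigma(X))$. A \emph{wall} is a class $\zeta\in\Lambda_u$, for some $u\in\Phi|_X$, with $-C_X\le\zeta^2<0$. We call $X$ \emph{degenerate} if some $\Lambda_u$ contains $0$, or if some $\Lambda_u$ with $b_u^+(X)=0$ contains a wall.

A \emph{period point} $\Pi$ is a choice of a maximal positive subspace in each $H^2(X;\R_u)$. A \emph{chamber} is a pair $(\Pi,c)$, where $c$ assigns to each wall $\zeta\in\Lambda_u$ a class $c(\zeta)\in H^2(X;\R_u)$ such that
\[
c(\zeta)\not\perp\Pi,\qquad c(-\zeta)=-c(\zeta),\qquad c(\zeta)=\zeta\ \text{ outside a finite set of walls}.
\]
In a smooth family, the finite set must be locally uniform. Let $\Ch(X)$ be the space of chambers, and let $\Ch(\bW)$ be the product of these spaces over the nondegenerate closed components.
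\end{definition}

The period points form a symmetric space of nonpositive curvature. A metric $g$ determines the period point $\Pi_g$ of self-dual harmonic forms. Each $\Pi$ defines a norm $\|x\|_\Pi^2=x_+^2-x_-^2$, where $x_+\in\Pi$ and $x_-\perp\Pi$ are the components of $x$. For a wall $\zeta$,
\begin{equation}\label{eq:finite}
\zeta\perp\Pi\quad\Longrightarrow\quad\|\zeta\|_\Pi^2=-\zeta^2\le C_X .
\end{equation}
So only finitely many walls are orthogonal to some member of a compact set of period points.

\begin{lemma}\label{lem:spheres}
If $X$ is nondegenerate, then $\Ch(X)$ is weakly equivalent to the weak product of spheres $S^{b_u^+(X)-1}$, with one factor for each pair of walls $\pm\zeta\in\Lambda_u$. The space of pairs $(g,c)$ with $(\Pi_g,c)\in\Ch(X)$ maps to $\Ch(X)$ by a weak equivalence.
\end{lemma}

\begin{proof}
Fix a metric $g_*$. Given a compact family of pairs $(g,c)$, move $g$ linearly to $g_*$, and let $\Pi^r$ be the resulting paths of period points. Parallel transport gives isometries $R_r$ of the intersection forms with $R_r\Pi^0=\Pi^r$. Choose a finite symmetric set of walls containing every wall moved by some $c$ and every wall orthogonal to some $\Pi^r$. Replace $c(\zeta)$ by $R_rc(\zeta)$ on this set, and keep the other values. This deforms the family into the fiber over $g_*$, and it is stationary on that fiber. So the inclusion of the fiber is a weak equivalence.

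The same argument with geodesics applies to $\Ch(X)$ and its fiber over $\Pi_{g_*}$. The two fibers are equal. They are the weak product of the spaces $H^2(X;\R_u)\setminus\Pi_{g_*}^\perp$.
\end{proof}

\begin{lemma}\label{lem:witness}
Suppose that a closed component $X$ contains a nonempty non-integral hypersurface, with witness surface $\Sigma$. For each $u\in\Phi|_X$, the surface $\Sigma$ defines a class of square zero in $H_2(X;\Z_u)$ that pairs oddly with every element of $\Lambda_u$. In particular, $X$ is nondegenerate.
\end{lemma}

\begin{proof}
We have $u|_\Sigma=0$ and $w_2(\bfP)[\Sigma]\ne0$, and the normal bundle of $\Sigma$ is trivial. If $\Lambda_u\neq\varnothing$, it follows that $0\notin\Lambda_u$ and that the intersection form has a nonzero null vector. Hence $b_u^+(X)\ge1$.
\end{proof}

\subsection{Connections and perturbations}
Cobordism maps sum over all instanton numbers. To do this uniformly, we define a \emph{connection} on a connected open set $Z\subset W$ to be an $SO(3)$-bundle $P'\to Z$ with a connection $A$ and a \emph{marking}, that is, an isomorphism class of spin structures on $\ad\bfP\oplus\ad P'$. If $Z$ is noncompact, isomorphism classes of these are the same as connections on $\bfP|_Z$ modulo determinant-one gauge transformations. If $Z$ is closed, we obtain the union of these spaces over all instanton numbers. The group $\Phi$ acts by changing the marking.

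We call $A$ \emph{reducible} if $\ad P'$ has a parallel real line subbundle whose first Stiefel--Whitney class $u$ lies in $\Phi|_Z$. The same definition applies on a $3$-manifold, with $\phi$ in place of $\Phi$. On a closed component $X$, the line has a parallel unit section $\xi$ with coefficients in $\R_u$, and $F_A=2\pi f\otimes\xi$ for a closed form $f$. Its class $\zeta=[f]$ is the twisted Euler class of the orthogonal plane bundle. The classes that occur are exactly the elements of $\Lambda_u$. The anti-self-duality operator on $X$ has
\begin{equation}\label{eq:index}
\ind A=-2\bigl(p_1(P')+C_X\bigr),\qquad\text{and }p_1(P')=\zeta^2\text{ for reducible }A.
\end{equation}
The index is even, since $\chi+\sigma$ is divisible by $4$ on an almost complex manifold.

An \emph{auxiliary datum} on an object consists, on each component, of a metric $g_Y$ and a $\phi$-invariant holonomy perturbation $\pi$ with nondegenerate critical points and regular trajectory spaces \cite[\S3, \S5.2]{KMunknot}. We choose the weights in the Banach space of perturbations by a diagonal argument, so that the usual estimates hold in all Sobolev norms. Write $F_B+\Omega_\pi(B)=0$ for the equation of the critical points.

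A reducible connection $B$ has odd Euler number on every parallel copy of a witness surface. Hence $\|F_B\|_{L^2}$ has a positive lower bound on reducible connections. We always take $\pi$ so small that
\begin{equation}\label{eq:small}
\|F_B+s\,\Omega_\pi(B)\|_{L^2}\ge\epsilon_Y>0\qquad\text{for all reducible $B$ and all }s\in[0,1].
\end{equation}

A \emph{collar} in $\bW$ is an oriented embedding of $[-1,1]\times Y$, for a connected object with an auxiliary datum, together with an identification of the bundles, such that $\Phi$ restricts onto $\phi$. The almost complex structure plays no role here. We identify collars that differ by an isomorphism, or by the reflection $(r,Y,\pi)\mapsto(-r,-Y,-\pi)$.

\begin{construction}\label{cons:terms}
We use three kinds of \emph{terms}. Each sends a connection to an $\ad P'$-valued $2$-form and is invariant under $\Phi$. Each involves only a compact connected subset of $W$, which we call its \emph{support}.

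A \emph{slice term} is $\psi(r)\,\Omega_{\pi'}(A|_{\{r\}\times Y})$ on a collar. Here $\psi$ is supported in $(-1,1)$, and $\pi'$ is any $\phi$-invariant perturbation.

A \emph{holonomy term}, as in \cite[\S3]{Kro}, is $\omega\otimes\operatorname{Im}\operatorname{Hol}_q(A)$. Here $\omega$ is a $2$-form supported in a ball $D$. The map $q:S^1\times D\to W$ is a family of loops $q(\cdot,x)$ based at $x$ and annihilated by $\Phi$, and each $q(z,\cdot)$ is an embedding. We also fix a spin structure on $q^*\ad\bfP$. Together with the marking, it lifts the holonomy to a unit quaternion, whose imaginary part lies in $\ad P'$.

A \emph{shift term} is attached to a wall $\zeta\in\Lambda_u$ of a closed component $X$, and its support is $X$. Let $\widetilde X\to X$ be the cover with deck group $G=\Hom(\Phi|_X,\pm1)$. The spaces $H^2(X;\R_u)$ are the eigenspaces of $G$ in $H^2(\widetilde X;\R)$. Choose closed forms $\alpha_h$ representing the classes $h\in H^2(\widetilde X;\R)$, linearly and equivariantly. Choose a finite partition of unity $\{\rho_j\}$ on $\widetilde X\times\widetilde X$ and, near the support of $\rho_j$, smooth paths $\gamma_j(x,y)$ from $y$ to $x$. We require $(x,y)\mapsto\gamma_j(x,y)(r)$ to be a submersion for each $r$. Locally, such paths are obtained by thickening one path to a path of coordinate balls and interpolating linearly between the coordinates of $y$ and $x$. By averaging, we make the collection $G$-invariant.

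Define $z_A(x)\in H^2(\widetilde X;\R)\otimes\ad P'_x$ through its intersection pairings,
\[
z_A(x)\cdot h=\frac1{2\pi}\sum_j\int_{y\in\widetilde X}\rho_j(x,y)\,\operatorname{PT}^A_{\gamma_j(x,y)}(F_A\wedge\alpha_h)(y),
\]
where $\operatorname{PT}^A$ is parallel transport. If $A$ is reducible with section $\xi$ and class $\zeta'$, then $z_A=\zeta'\otimes\xi$. Choose a $G$-invariant inner product on $H^2(\widetilde X;\R)$. Choose also a $G\times SO(3)$-invariant bump function $\vartheta$ on $H^2(\widetilde X;\R)\otimes\R^3$ that is $1$ on $\zeta\otimes S^2$ and vanishes on $\zeta'\otimes S^2$ for all integral classes $\zeta'\ne\pm\zeta$. For a closed $2$-form $\eta$ with coefficients in $\R_u$, the shift term is
\[
2\pi\,\eta\otimes\vartheta(z_A)\frac{\langle z_A,\zeta\rangle}{\langle\zeta,\zeta\rangle}.
\]
It descends to $X$. It equals $2\pi\eta\otimes\xi$ on every reducible connection of class $\zeta$, and it vanishes on those of class different from $\pm\zeta$.
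\end{construction}

Let $U$ be a finite sum of shift terms. On reducible connections of class $\zeta$, it equals $2\pi\eta_\zeta\otimes\xi$ for a closed form $\eta_\zeta$. Put $c_U(\zeta)=\zeta+[\eta_\zeta]$. Hodge theory gives
\begin{equation}\label{eq:shift}
(F_A+U(A))^+=0\text{ has a reducible solution of class }\zeta\iff c_U(\zeta)\perp\Pi_g .
\end{equation}

\begin{lemma}\label{lem:terms}
Every term has the following properties, locally uniformly in smooth families.
\begin{enumerate}[leftmargin=*]
\item It is bounded in $L^\infty$, independently of $A$.
\item It is a smooth map $L^p_\nu\to L^p_\nu$ for $p\ge2$ and $p\nu>4$. As a function of $A$ and the parameter of the family, it is a $C^j$ map from $L^p_{\nu+j}$ to $L^p_\nu$.
\item Suppose that $A_i$ has bounded energy on the support and converges to $A$ weakly in $L^p_1$, with $p>4$, on compact subsets of the complement of a finite set. Then the values of the term converge in $L^p$.
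\end{enumerate}
\end{lemma}

\begin{proof}
For slice terms and holonomy terms, see \cite[\S3]{KMknot} and \cite[\S3]{Kro}. For all three kinds, a derivative in the parameter differentiates a pullback and so costs one derivative of $A$.

For a shift term, (1) holds because $\vartheta$ has compact support. Pullback by the submersions $(x,y)\mapsto\gamma_j(x,y)(r)$ is uniformly bounded into the Banach algebra $L^p_\nu\cap C^0$. The iterated-integral series for parallel transport thus converges in this algebra and depends smoothly on $A$. Integration in $y$ against $F_A\wedge\alpha_h$ shows that $A\mapsto z_A$ is smooth into $L^p_\nu$, which gives (2).

In (3), the parallel transports are bounded. They converge along every path that misses the finite set, hence for almost every $(x,y)$. The curvatures converge weakly in $L^2$. Therefore $z_{A_i}\to z_A$ almost everywhere, and dominated convergence applies.
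\end{proof}

\begin{lemma}\label{lem:irred}
Let $A$ be a smooth irreducible connection on $Z$. Then $A$ has no nontrivial automorphism, and no nonzero element of $\Phi|_Z$ fixes its isomorphism class. Every smooth compactly supported $\ad P'$-valued $2$-form on $Z$ is the value at $A$ of a finite sum of holonomy terms.
\end{lemma}

\begin{proof}
A nontrivial parallel automorphism of $P'$ is a rotation about a parallel line, and it changes the marking by $w_1$ of that line. This proves the first assertion.

Fix $x\in Z$, and let $\Gamma_0$ be the normal subgroup of the holonomy group $\Gamma\subset SO(3)$ coming from loops annihilated by $\Phi$. Suppose that its preimage in $SU(2)$ is abelian. Then $\Gamma_0$ fixes a nonzero subspace of $\ad P'_x$. The elementary abelian $2$-group $\Gamma/\Gamma_0$ preserves a line in the fixed subspace. This gives a parallel line bundle whose $w_1$ vanishes on all loops annihilated by $\Phi$, and so lies in $\Phi|_Z$. That contradicts irreducibility.

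The preimage is therefore nonabelian, so it spans the quaternions. Hence three imaginary holonomies form a frame of $\ad P'$ near $x$. A partition of unity finishes the proof.
\end{proof}

\subsection{Auxiliary data and the defect}
Fix an even smooth function $\beta:\R\to[0,1]$ that is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. On a collar we consider the metrics
\[
g_\tau=\Bigl(1-\beta(r)+\frac{\beta(r)}{r^2+\tau^2}\Bigr)dr^2+g_Y,\qquad\tau\ge0,
\]
and the \emph{neck term} $\beta(r)\,\Omega_\pi(A|_{\{r\}\times Y})$. The metric $g_\tau$ is a product cylinder whose length tends to infinity as $\tau\to0$. The metric $g_0$ has two cylindrical ends at the middle slice $r=0$. From now on, objects carry auxiliary data, and cobordisms carry disjoint boundary half-collars on which $\bfP$ and $\bfJ$ are products.

\begin{definition}\label{def:datum}
A \emph{datum} on $\bW$ consists of the following, on the complement of the degenerate components.
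\begin{enumerate}[leftmargin=*]
\item Finitely many collars, called \emph{necks}, disjoint from each other and from the half-collars. Each has a parameter $\tau\ge0$ and a weight $\kappa\in(0,1]$, and it is \emph{broken} if $\tau=0$. Let $W^*$ be the interior with the middle slices of the broken necks removed. Its components are the \emph{pieces}.
\item A metric on $W^*$ that equals $g_\tau$ on each neck and $g_0$ on the half-collars.
\item A perturbation $V$. It is the sum of the neck terms of the half-collars and the broken necks, and of finitely many slice and holonomy terms supported in $W^*$.
\item A finite sum $U$ of shift terms on the closed pieces.
\end{enumerate}
We regard $V$ and $U$ as functions of the connection, and forget their decompositions into terms.

A family of data is \emph{smooth} near a parameter $t$ if it is given there by a fixed finite list of smoothly varying necks and terms, with fixed underlying objects. The list contains the neck terms of the necks broken at $t$, and all other terms avoid the middle slices of these necks. A weight may reach $0$ where $\tau>0$, and the neck is then discarded. This is the only role of the weights.
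\end{definition}

A \emph{solution} on a piece is a connection that converges to critical points on the ends and satisfies
\begin{equation}\label{eq:asd}
\bigl(F_A+V(A)+U(A)\bigr)^+=0 .
\end{equation}
By \eqref{eq:small}, solutions on a piece with an end are irreducible. A \emph{solution on $\bW$} is a tuple of solutions on all pieces, modulo isomorphism and $\Phi$. Its index is the sum of their indices. We declare that there are no solutions on $\bW$ if it has a degenerate component.

\begin{definition}\label{def:defect}
The \emph{defect} $\delta\ge0$ of a datum is the maximum of $-\sum_j\ind A^j$ over all tuples of solutions on distinct pieces, including the empty tuple. A datum is \emph{good} if, for all $s\in[0,1]$, the equation $(F_A+sV(A)+U(A))^+=0$ has no reducible solution of index at most $0$ on a closed piece.
\end{definition}

\begin{lemma}\label{lem:compact}
In a smooth family of data, the indices of solutions are locally bounded below. Let $t_i\to t$, and let $A_i$ be a solution on a piece of $t_i$, with index bounded above. Then a subsequence converges, away from $\mu$ bubble points, to solutions $A^j$ on the corresponding pieces of $t$, together with chains of nonconstant trajectories $\gamma$ on the broken necks and the ends. The limits match, and
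\[
\ind A_i\ge\sum_j\ind A^j+\sum_\gamma\ind\gamma+8\mu,\qquad\ind\gamma\ge1 .
\]
If there are no bubbles and no trajectories, then equality holds and the convergence is strong.
\end{lemma}

\begin{proof}
The index is a positive multiple of the integral of $|F_A^-|^2-|F_A^+|^2$, up to a bounded error. Choose $r_0$ so small that, near $t$, the equation is the perturbed Chern--Simons flow on the cylinders $|r|\le r_0$ in the half-collars and in the necks broken at $t$. On these cylinders, the integral equals $2\int\|F_B+\Omega_\pi(B)\|_{L^2}^2$ up to a bounded error, because the perturbing function is bounded. On the remaining part, $F_A^+$ is bounded by Lemma \ref{lem:terms}(1), so the integral is $\|F_A\|_{L^2}^2$ up to a bounded error.

This bounds the index from below, and it bounds both energies in terms of the index. The rest is Uhlenbeck--Floer compactness with holonomy perturbations \cite[Chapter 5]{DonBook}, \cite[\S3.2]{Kro}, \cite[\S3]{KMknot}. Its proof uses only the properties of the compactly supported terms listed in Lemma \ref{lem:terms}.
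\end{proof}

\begin{lemma}\label{lem:open}
In a smooth family of data, $\delta$ is finite and upper semicontinuous, and the set of good parameters is open.
\end{lemma}

\begin{proof}
The assertions about $\delta$ follow by applying Lemma \ref{lem:compact} to tuples that realize the defect.

Suppose that $t_i\to t$ and $s_i\to s$, and that $A_i$ is a reducible solution as in Definition \ref{def:defect} on a closed component $X$. If $X$ has no broken neck at $t$, take an Uhlenbeck limit. The parallel lines converge away from the bubble points, and the limiting line extends over them. The limit is a reducible solution of index at most $0$, so $t$ is not good.

If $X$ has a broken neck at $t$, the energy estimate in Lemma \ref{lem:compact} still holds with $s_iV$ in place of $V$. By \eqref{eq:small}, the energy of $A_i$ on that neck grows at least linearly with its length. This is impossible.
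\end{proof}

Call a datum \emph{unbroken} if it has no broken neck. Let $\Dat(\bW)$ be the space of good data on a fixed $\bW$.

\begin{proposition}\label{prop:data}
Every compact family of cobordisms with good data can be deformed, through good data, to an unbroken family. The deformation preserves unbrokenness and any finite set of bounds $\delta\le k$ on closed sets of parameters. Moreover, $\Dat(\bW)\simeq\Ch(\bW)$, equivariantly for the automorphisms of $(W,\bfP,\Phi)$.
\end{proposition}

\begin{proof}
Replace each $\tau$ by $\tau+\epsilon\kappa$, keeping $V$ and $U$. This is a smooth family of data that includes $\epsilon=0$. The first two assertions therefore follow from Lemma \ref{lem:open}. In particular, the unbroken good data form a weakly equivalent subspace of $\Dat(\bW)$.

By \eqref{eq:index} and \eqref{eq:shift}, the assignment $(\Pi_g,c_U)$ is an equivariant map from this subspace to $\Ch(\bW)$. To see that it is a weak equivalence, first scale all weights to $0$. This discards the necks and does not change the equation. Next scale to $0$ the part of $V$ other than the neck terms of the half-collars. This preserves goodness by definition. On components with boundary, only a convex set of metrics remains.

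On a nondegenerate closed component, the good pairs $(g,U)$ remain. A reducible connection of index at most $0$ whose class is not a wall has $\zeta\ne0$ and $\zeta^2\ge0$, so $\zeta\not\perp\Pi_g$. Hence $(g,U)$ is good exactly when $(\Pi_g,c_U)$ is a chamber. The affine map $U\mapsto c_U$ has a section, obtained by fixing the choices in Construction \ref{cons:terms}. Linear interpolation shows that $(g,U)\mapsto(g,c_U)$ is a homotopy equivalence. Now apply Lemma \ref{lem:spheres}.
\end{proof}

\subsection{Construction of the category}

\begin{construction}\label{cons:B}
Let $x$ and $y$ be objects with auxiliary data. Consider the simplicial groupoid whose $q$-th term consists of the smooth families over $\Delta^q$ of cobordisms $x\to y$ with good data. To have identities, we also allow \emph{thin} components. A thin component is an isomorphism from a component of $x$ to a component of $y$, constant in families. In the gauge theory it stands for the translation-invariant cylinder, whose defect is $0$. Let $\cB_k(x,y)$ be the realization of the subgroupoid of families on which $\delta\le k$. By Lemma \ref{lem:open}, every family lies in some $\cB_k$.

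We compose by gluing. The two half-collars along each component of the middle object become a neck with $(\tau,\kappa)=(0,1)$. The pieces of the composite are those of the two factors, with the same equations and the same restricted subgroups. By Lemma \ref{lem:witness}, no new degenerate component appears. Hence the composite is good, and
\[
\delta(\bW_1\circ\bW_0)=\delta(\bW_1)+\delta(\bW_0).
\]
The same holds for disjoint unions. Reading a cobordism backwards, and replacing $(Y,\pi)$ by $(-Y,-\pi)$ on objects, does not change the pieces or their equations.

Gluing and disjoint union are colimits, so they are coherently associative and symmetric. Realization of simplicial groupoids preserves finite products. We thus obtain a symmetric monoidal $\infty$-category with duality $\cB$, enriched in filtered spaces.
\end{construction}

The morphisms of $|\cB|$ without thin components are closed under composition, disjoint union, and duality. They form a non-unital Segal space $\mathcal N$, whose space of objects is the groupoid of objects and isomorphisms.

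If we omit the data on cobordisms, the same procedure gives the usual model of $\BI$ by bundles of collared cobordisms. It differs from the model in \cite{Ye} by a contractible choice of embeddings in Euclidean space, and by an essentially surjective change of the space of objects. Neither affects the completion; see \cite[\S8]{CS} and \cite[\S4--5]{Ye}. We identify the two models.

\begin{proposition}\label{prop:category}
The non-unital Segal space $\mathcal N$ is quasi-unital. Its completion $\BIc$, together with the functor $\Fg$ that forgets the data, satisfies Theorem \ref{thm:main}(1).
\end{proposition}

\begin{proof}
Every bundle over a simplex is trivial. So the part of a mapping space with underlying $(W,\bfP,\Phi)$ is the homotopy quotient of $\mathcal J\times\Dat(\bW)$ by the automorphisms of $(W,\bfP,\Phi)$ relative to the half-collars. Here $\mathcal J$ is the space of almost complex structures with the given boundary values. In $\BI$, the factor $\Dat(\bW)$ is absent. The homotopy fiber of $\Fg$ is therefore $\Dat(\bW)\simeq\Ch(\bW)$, which is described by Lemma \ref{lem:spheres}.

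As quasi-units, we take the product cylinders with their translation-invariant metrics and perturbations. The space $\Dat(\bW)$ is a product over the components, and the factors of the components with boundary are contractible. We may thus forget the data on those components without changing the mapping spaces. Composition with a cylinder then only lengthens a collar. This is homotopic to the identity, naturally in the objects.

Disjoint union, duality, and $\Fg$ preserve these quasi-units, so \S\ref{subsec:enrich} applies. If $\phi=0$, the two bent cylinders are morphisms of $\BI$ satisfying the triangle identities. These identities involve no closed component, so they also hold in $\BIc$.
\end{proof}

\section{Construction of the TQFT functor}\label{sec:functor}

In this section, we verify the hypotheses of Proposition \ref{prop:formal} for $\cB$. By Proposition \ref{prop:data}, the unbroken families form a weakly equivalent subspace of each $\cB_k(x,y)$. We only count solutions in such families.

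\subsection{Regular families}
We use the following standard gluing results \cite[Chapter 4]{DonBook}, \cite[\S3.9, \S5.2]{KMunknot}. A solution in a family is \emph{transverse} if the linearized equation, including the parameter directions, is surjective.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} An isolated transverse solution, together with a matching trajectory of index $1$ on an end, is the limit of exactly one end of the one-dimensional moduli space. Solutions near this broken configuration are transverse, also for nearby perturbations.
\item\label{G2} Take isolated transverse solutions in two families of composable cobordisms, with an isomorphism between their limits on the common boundary. If the necks are long enough, there is exactly one solution of the product family near the glued connection, and it is transverse.
\end{enumerate}
The proofs use the surjectivity of the linearizations and the form of the equation on the necks. It makes no difference whether the glued manifold has boundary.

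After the ends are capped with reference operators, $\bfJ$ deforms the linearized operator to a complex linear one. This orients the determinant lines compatibly with gluing, disjoint union, and duality. It also identifies the index modulo $2$ with the difference of the gradings. We use the conventions of \cite[\S5.1]{KMunknot} and \cite[\S6.1]{Ye}. They apply unchanged to closed components, where they give the complex orientation of \cite{DonOr}.

\begin{definition}
A good unbroken family over a finite $\Delta$-complex is \emph{regular} if the following hold for every simplex $\sigma$, of dimension $k$.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} We have $\delta\le k$ on $\sigma$.
\item\label{R2} The solutions on $\bW$ of index $-k$ and $1-k$ over the interior of $\sigma$ are transverse.
\end{enumerate}
\end{definition}

Under \ref{R1}, a solution as in \ref{R2} has index at most $1$ on each piece. On a closed piece the index is even, hence at most $0$. Such a solution is therefore irreducible on every piece.

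\begin{lemma}\label{lem:regular}
Every good unbroken family over a finite $\Delta$-complex can be made regular by adding arbitrarily small holonomy terms. Consequently, $\cB(x,y)$ is skeletal.
\end{lemma}

\begin{proof}
We first check that Sard's theorem is available. In a local trivialization of the family, Lemma \ref{lem:terms}(2) shows that the equation is a $C^1$ map $L^2_\nu\to L^2_{\nu-1}$ for all large $\nu$, and that solutions in Coulomb gauge are smooth. Solve the equation modulo a finite-dimensional space of smooth forms complementary to the image of the linearization. By the implicit function theorem and elliptic regularity, the result is a $C^1$ function of the parameter and the kernel, with values in every $L^2_\nu$. Each further differentiation of the defining equation costs finitely many derivatives, so this function is smooth. The finite-dimensional reductions of the equation are therefore smooth.

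Now let $M$ be a compact set of tuples of irreducible solutions on distinct pieces. By Lemma \ref{lem:irred}, finitely many holonomy terms, cut off in the parameter, span the cokernels at all points of $M$. By Sard's theorem, after adding a generic small combination of them, all solutions near $M$ are transverse. We apply this three times. By Lemma \ref{lem:open}, small changes preserve goodness and upper bounds on $\delta$.

\emph{Step 1.} Let $e$ be the maximum of $\delta-\dim\sigma$ over all closed simplices $\sigma$, and suppose $e>0$. Over each $\sigma$, consider the tuples of solutions of negative index, on distinct pieces, with total index $-\dim\sigma-e$. By the maximality of $e$, they lie over the interior of $\sigma$, and no index can be lost in a limit. So they form a compact set $M$, and the corresponding tuples for nearby perturbations lie near $M$. They are irreducible by goodness. Their expected dimension is $-e$, so a generic perturbation removes them. Repeating this gives \ref{R1}.

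\emph{Step 2.} By \ref{R1} and the same argument, the solutions of index $-k$ over a $k$-simplex form a compact set over its interior. We make them transverse. This condition persists under small changes.

\emph{Step 3.} Consider a sequence of solutions of index $1-k$ over a $k$-simplex, for perturbations tending to the given one. By \ref{R1} and Lemma \ref{lem:compact}, a subsequence converges to one of the following: a solution over the interior; a solution over an open face of codimension one; a solution of index $-k$ with one trajectory of index $1$. In the last two cases, its terms are eventually transverse by Step 2 and \ref{G1}. So the non-transverse solutions form a compact set $M$, and those for nearby perturbations lie near $M$. A generic perturbation gives \ref{R2}.

Finally, represent a class in $H_j(|\cB|,\cB_k)$, with $j\le k$, by an unbroken family over a $j$-dimensional complex. A small regular perturbation represents the same class and lies in $\cB_k$.
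\end{proof}

For a $k$-simplex $\sigma$ of a regular family of cobordisms $x\to y$, let
\[
m(\sigma)\in\Hom_\sfC(CI(x),CI(y))_k
\]
be the signed count of the solutions of index $-k$. Here $CI(x)$ is the instanton Floer complex. Step 3 and \ref{G1} describe the ends of the one-dimensional moduli spaces, and counting them gives
\begin{equation}\label{eq:chain}
\partial\circ m(\sigma)-(-1)^km(\sigma)\circ\partial=m(\partial\sigma).
\end{equation}

\subsection{Construction of the functor}

\begin{proposition}\label{prop:dg}
The counts define a duality-preserving symmetric monoidal dg functor $m:\Cell(\cB)\to\sfC$.

Suppose that a good unbroken family over a compact oriented $k$-manifold with corners $G$ satisfies $\delta\le k$ on $G$ and $\delta<k$ on $\partial G$, and that its solutions of index $-k$ are transverse. Then $m([G])$ is their signed count.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:regular}, every class in $H_k(\cB_k,\cB_{k-1})$ has a regular representative. Suppose that two of them satisfy $z-z'=\partial z_1+z_0$, with $z_1$ an unbroken chain in $\cB_k$ and $z_0$ one in $\cB_{k-1}$. Make a small regular perturbation on a finite complex carrying all four chains. This changes neither $m(z)$ nor $m(z')$, and it keeps the bounds on $\delta$. These bounds give $m(z_1)=m(z_0)=0$. Hence $m(z)=m(z')$ by \eqref{eq:chain}. So $m$ is well defined, and it is a chain map by \eqref{eq:chain}.

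For the second assertion, there are finitely many solutions of index $-k$, all over the interior of $G$. Triangulate $G$ so that they lie over open $k$-simplices. A small regular perturbation then does not change their count.

The group $\Cell_k$ is generated by regular $k$-simplices, so the remaining identities can be checked on these. Let $\sigma_0$ and $\sigma_1$ be composable regular simplices of dimensions $k_0$ and $k_1$. Their composite is represented by the family over $\sigma_1\times\sigma_0$, with the new necks made finite but long. As their lengths tend to infinity, solutions of index $-k_0-k_1$ subconverge by Lemma \ref{lem:compact}. The limit over $\sigma_i$ has index at least $-k_i$. Hence no index is lost, and the limit is a matching pair of solutions counted by $m(\sigma_0)$ and $m(\sigma_1)$. Conversely, \ref{G2} glues each such pair.

We must also account for the subgroups. Let $M$, $M_0$, $M_1$, and $\mathfrak C$ be the sets of these solutions and of the critical points on the middle object, before dividing by the subgroups. Let $\rho:\Phi\to\Phi_0\times_\phi\Phi_1$ be the restriction map, which is surjective by the Mayer--Vietoris sequence. The markings of a glued bundle that extend the given ones form a torsor over $\ker\rho$. So $M/\ker\rho=M_0\times_{\mathfrak C}M_1$. All actions are free by Lemma \ref{lem:irred}, and each $\Phi_i\to\phi$ is surjective. Therefore
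\[
M/\Phi=(M_0/\Phi_0)\times_{\mathfrak C/\phi}(M_1/\Phi_1).
\]
By the second assertion and the compatibility of the orientations, the composite is sent to $m(\sigma_1)\circ m(\sigma_0)$. If a degenerate component is present, both sides vanish. Thin identities are sent to identities.

For a disjoint union, the solutions of index $-k_0-k_1$ over the product of the simplices are exactly the pairs of solutions of indices $-k_0$ and $-k_1$, again by \ref{R1}. They are transverse, so their count is the tensor product. The dual of a simplex has the same solutions as the simplex. The identifications of the Floer complexes of disjoint unions and duals, their compatibilities, and the signs are those of \cite[Propositions 6.1 and 6.2]{Ye}.
\end{proof}

\begin{theorem}\label{thm:functor}
There is a duality-preserving symmetric monoidal functor $CI:\BIc\to\D$ that sends a regular family over a finite $\Delta$-complex $K$ to the map adjoint to
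\[
m:C_*(K)\longrightarrow\Hom_\sfC(CI(x),CI(y)).
\]
For a cobordism without closed components, it induces $I(\bW)$ on homology.
\end{theorem}

\begin{proof}
Lemma \ref{lem:regular} and Propositions \ref{prop:formal} and \ref{prop:dg} give a functor $|\cB|\to\D$ with the stated values. Restrict it to $\mathcal N$. A translation-invariant cylinder is regular, and its solutions of index $0$ are the constant ones. So the quasi-units are sent to identities, and \S\ref{subsec:enrich} gives the functor on $\BIc$.

The metrics and perturbations used to define $I(\bW)$ in \cite{KMunknot} are regular data in our sense, since the secondary perturbations are slice terms. This proves the last assertion.
\end{proof}

\section{Extensions without chambers}\label{sec:sharp}

In this section, we determine when $CI$ extends to $\BI^{(n)}$.

We first check that $\BI^{(n)}$ is closed under composition. Let $Z$ be a component of $W_1\circ W_0$ that meets the middle object and has no outgoing boundary. It contains a component $Z_1$ of $W_1$ without outgoing boundary. Restricting $u$ and the integral lifts to $Z_1$ shows that $b(Z)\ge b(Z_1)\ge n-1$. If $Z$ is closed and $\Lambda_u\ne\varnothing$, then Lemma \ref{lem:witness} gives a nonzero null class orthogonal to the image of $H_2(Z_1;\R_u)$. This provides one more positive direction, so $b(Z)\ge n$.

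\subsection{Existence in low degrees}

\begin{proposition}\label{prop:exist}
If $\ell<2\lfloor n/2\rfloor$, then $CI:\Fg^{-1}(\BI^{(n)})\to\D_{\le\ell}$ factors through $\BI^{(n)}$ as a symmetric monoidal functor.
\end{proposition}

\begin{proof}
We may assume that $\ell=2\lfloor n/2\rfloor-1$. Then $\ell$ is odd and $\ell\le n-1$. For $\bW$ in $\BI^{(n)}$, the space $\Ch(\bW)$ is $(\ell-1)$-connected by Lemma \ref{lem:spheres}.

We claim that $CI$ vanishes on $\pi_\ell\Ch(\bW)$. By Theorem \ref{thm:functor}, this homomorphism factors through $H_\ell(\Dat(\bW))$ and is given there by $m$. The factors of $\Dat(\bW)$ for components with boundary are contractible. So a homology class is represented by a family that is constant, with defect $0$, on those components. After a small regular perturbation, their defect is still $0$. By \ref{R1}, a solution of index $-\ell$ over an $\ell$-simplex has index at most $0$ on each piece. Its index is therefore $0$ on the components with boundary, and it is even on the closed ones. As $\ell$ is odd, there is no such solution. This proves the claim.

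Now factor each map
\[
\Map_{\Fg^{-1}(\BI^{(n)})}(x,y)\longrightarrow\Map_{\BI^{(n)}}(\Fg x,\Fg y)\times\Map_{\D_{\le\ell}}(CI(x),CI(y))
\]
as a map with $(\ell-1)$-connected fibers followed by a map with $(\ell-1)$-truncated fibers. This Moore--Postnikov factorization is functorial and commutes with products and base change. The intermediate spaces are thus the mapping spaces of a symmetric monoidal $\infty$-category $\mathcal I$, with symmetric monoidal functors to $\BI^{(n)}$ and to $\D_{\le\ell}$.

Consider the fiber of $\mathcal I\to\BI^{(n)}$ over $\bW$. In degrees below $\ell$, it has the homotopy groups of $\Ch(\bW)$. In degrees above $\ell$, it has those of a mapping space of $\D_{\le\ell}$. Its $\ell$-th homotopy group is the image of $\pi_\ell\Ch(\bW)$ under $CI$. All of these vanish, so $\mathcal I\to\BI^{(n)}$ is an equivalence.
\end{proof}

\subsection{A family with two cuts}
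Fix an even integer $k\ge0$. All subgroups in the rest of the paper are zero. When we cut a cobordism, we first deform $\bfJ$ to be a product near the cut.

\begin{construction}\label{cons:family}
Let $X_0=\CP^2\#9\overline{\CP}{}^2$, with standard basis $h,e_1,\dots,e_9$. The classes
\[
F=3h-e_1-\dots-e_9,\qquad S=h-e_1
\]
have square zero and satisfy $F\cdot S=2$. They are represented by an embedded torus and an embedded sphere, for which we use the same letters. Let $Q=(S^2\times S^2)\#2\overline{\CP}{}^2$, with hyperbolic pair $f_1,f_2$ and exceptional classes $d_1,d_2$. Put
\[
X=X_0\#Q_1\#\cdots\#Q_k,
\]
where the $Q_i$ are copies of $Q$ attached away from $F\cup S$. Then $b^+(X)=k+1$ and $C_X=\frac32(k+2)$.

Choose $\bfP$ so that $w_2(\bfP)$ is the reduction of $h$ on $X_0$ and of $d_1$ on each $Q_i$. Consider the class that equals $d_1+d_2$ on each $Q_i$ and
\[
(k+3)h-(k+1)e_1-e_2-\dots-e_9
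\]
on $X_0$. It is characteristic because $k$ is even, and its square is $2k=2\chi(X)+3\sigma(X)$. By Wu's theorem, it is the first Chern class $c_1$ of an almost complex structure $\bfJ$.

On $H^2(Q;\R)$, put $v=2(d_1-d_2)$ and
\[
R^t(x)=x+t(x\cdot f_1)v-t(x\cdot v)f_1+4t^2(x\cdot f_1)f_1 .
\]
This is a one-parameter group of isometries. It fixes $f_1$ and $d_1+d_2$, and $R^td_1=d_1+2tf_1$. The isometry $R^1$ is integral and is the identity modulo $2$. By Wall's theorem \cite{Wall}, every isometry of $H^2(Q;\Z)$ is induced by a diffeomorphism. Choose such a diffeomorphism $\psi$ for $R^1$, equal to the identity near the ball used for the connected sum. Let $Q^\circ$ be the complement of that ball.

The diffeomorphism $\psi$ preserves $w_2$ and $p_1$. By the classification of $SO(3)$-bundles \cite{DW}, it preserves the isomorphism class of $\bfP|_{Q^\circ}$ relative to the boundary. Almost complex structures are, up to homotopy, sections of an $S^2$-bundle. Relative to $\partial Q^\circ$, the primary difference of two sections is detected by $c_1$. The remaining differences lie in
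\[
H^3(Q^\circ,\partial Q^\circ;\pi_3S^2)=0\quad\text{and}\quad H^4(Q^\circ,\partial Q^\circ;\pi_4S^2)=\Z/2 .
\]
So $\psi$ permutes at most two homotopy classes with the given $c_1$, and $\psi^2$ fixes the class of $\bfJ$.

Hence $\bfP$ and $\bfJ$ extend over the mapping torus of $\psi^2$ on $Q^\circ$, as products near the boundary. Using one such mapping torus for each $Q_i$ gives a family $\bX$ of closed cobordisms over $T^k=(\R/2\Z)^k$, which is constant on the summand $X_0$. We orient the circles so that $t_i\mapsto R^{t_i}x$ is a section of the bundle with fiber $H^2(Q_i;\R)$, for each $x$.
\end{construction}

For $\Sigma\in\{F,S\}$, let $\bN_\Sigma:\varnothing\to\bY_\Sigma$ be a tubular neighborhood of $\Sigma$, and let $\bM_\Sigma:\bY_\Sigma\to\varnothing$ be the family of complements. The objects $\bY_\Sigma$ are non-integral because $h\cdot\Sigma$ is odd. In $\BI$ we have
\begin{equation}\label{eq:twocuts}
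\bM_F\circ\bN_F\simeq\bX\simeq\bM_S\circ\bN_S .
\end{equation}
The four factors have no closed component, so they lift uniquely to $\BIc$. Homotopy classes of maps $T^k\to\Map_\D(\Z,\Z)$ form the group $H^{\mathrm{even}}(T^k;\Z)$. Put
\[
D_\Sigma=\bigl\langle CI(\bM_\Sigma)\circ CI(\bN_\Sigma),[T^k]\bigr\rangle .
\]
The manifold $Y_S=S^1\times S^2$ has no flat connection with the given $w_2$. Hence $CI(\bY_S)\simeq0$ and $D_S=0$.

\begin{proposition}\label{prop:count}
We have $D_F=\pm4^k$.
\end{proposition}

\begin{proof}
We compute $D_F-D_S$ by wall-crossing. By \eqref{eq:index}, solutions of index $-k$ have $p_1=-(k+3)$. All indices are congruent to $-k$ modulo $8$, because $p_1\equiv1-k\pmod 4$.

\emph{Step 1: the two ends.} Choose smooth families of metrics on the halves of the cut along $Y_\Sigma$. The deformations in Proposition \ref{prop:data} turn their composite into a family of metrics $g_\Sigma$ on $\bX$ with $V=U=0$. It contains a product neck $[0,L]\times S^1\times\Sigma$, where $L$ is as large as we wish. The class $\Sigma$ is represented by the product of the angular form of $S^1$ with a $1$-form on $[0,L]$ of integral one. Hence $\|\Sigma\|^2_{\Pi_{g_\Sigma}}=O(1/L)$, and for large $L$ these period points lie in
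\[
\mathcal H_\Sigma=\{\Pi\mid\|\Sigma\|_\Pi^2<1/C_X\}.
\]
This set is geodesically convex, since $\|\Sigma\|_\Pi^2$ is a positive combination of exponentials along each geodesic. No wall $\zeta$ is orthogonal to a point of $\mathcal H_\Sigma$. Otherwise \eqref{eq:finite} would give $|\zeta\cdot\Sigma|<1$, whereas $\zeta\cdot\Sigma$ is odd.

\emph{Step 2: a homotopy between them.} For $t\in T^k$ and $0<s<1$, consider the period point spanned by
\begin{equation}\label{eq:omega}
\omega_0=(1-s)F+sS,\qquad\omega_i=R^{t_i}(2f_1+f_2)\in H^2(Q_i;\R),\quad1\le i\le k .
\end{equation}
It has $\|F\|^2=2s/(1-s)$ and $\|S\|^2=2(1-s)/s$. So it lies in $\mathcal H_F$ for $s$ near $0$, and in $\mathcal H_S$ for $s$ near $1$. Using convexity, modify it inside these two sets to obtain a family $\Pi$ over $T^k\times[0,1]$ that starts at $\Pi_{g_F}$ and ends at $\Pi_{g_S}$.

Choose metrics $g$ over $T^k\times[0,1]$ joining $g_F$ to $g_S$. We use shift terms to make their walls behave like those of $\Pi$. Let $\Pi^r$, for $0\le r\le1$, be the geodesic from $\Pi_g$ to $\Pi$. By \eqref{eq:finite} and compactness, there is a constant $\varrho$ such that $\|\zeta\|_{\Pi_g}<\varrho$ whenever a wall $\zeta$ is orthogonal to some $\Pi^r$. Put
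\[
r(\zeta)=\beta\bigl(\|\zeta\|_{\Pi_g}/2\varrho\bigr),\qquad c(\zeta)=\zeta+\pr_{\Pi_g}\bigl(\pr_{\Pi^{r(\zeta)}}\zeta-\zeta\bigr),
\]
where $\pr$ is orthogonal projection for the intersection form. Then $c$ is odd, it moves locally finitely many walls, and it moves none at the two ends. By a partition of unity, $c=c_U$ for a family $U$ of shift terms that vanishes at the ends.

We have $\pr_{\Pi_g}c(\zeta)=\pr_{\Pi_g}\pr_{\Pi^{r(\zeta)}}\zeta$, and $\pr_{\Pi_g}$ is injective on positive subspaces. So this vector vanishes exactly when $\zeta\perp\Pi$, and $r(\zeta)=1$ near such a parameter. By \eqref{eq:shift}, these are the parameters at which $(g,U)$ has a reducible solution of class $\zeta$. That solution is unique because $X$ is simply connected.

\emph{Step 3: the reducible solutions.} Let $\zeta=\zeta_0+\dots+\zeta_k$ be the class of a reducible solution of index at most $-k$, so that $\zeta^2\ge-(k+3)$. By Step 1, it occurs where $\Pi$ is given by \eqref{eq:omega}. Each $\zeta_i$ is nonzero and orthogonal to $\omega_i$, so it has negative square. Modulo $4$ we have $\zeta_0^2\equiv1$ and $\zeta_i^2\equiv-1$ for $i\ge1$. It follows that
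\[
\zeta_0^2=-3,\qquad\zeta_i^2=-1\quad(1\le i\le k),
\]
and the index is exactly $-k$.

Write $\zeta_0=ah-\sum_jb_je_j$, with $a$ odd and all $b_j$ even. The odd integers $p=\zeta_0\cdot F$ and $q=\zeta_0\cdot S$ have opposite signs. We fix the sign of $\zeta$ by requiring $p>0>q$. The projection of $\zeta_0$ to the span of $F$ and $S$ has square $pq$, and the orthogonal complement of this span is negative definite. So $pq\ge-3$. The definitions of $p$ and $q$ give
\[
b_1=a-q,\qquad\sum_{j\ge2}b_j=2a+q-p,\qquad\sum_{j\ge2}b_j^2=3+2aq-q^2,
\]
and hence
\[
\sum_{j=2}^9b_j(b_j-q)=3-2q^2+pq .
\]
If $q=-3$, then $p=1$ and the right side is $-18$. This is impossible, since each of the eight summands is at least $-2$. If $q=-1$, the right side is $1-p$, and each summand is positive unless $b_j=0$. So $p=1$ and $\zeta_0=h-2e_1$. For this class, $\zeta_0\cdot\omega_0=1-2s$ has one simple zero.

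On $Q_i$, we have $\|f_1\|^2_\Pi=\frac12$ and $\|\zeta_i\|^2_\Pi=1$. Therefore $\zeta_i\cdot f_1=0$. Together with $\zeta_i^2=-1$ and $\zeta_i\equiv d_1\pmod2$, this gives $\zeta_i=\varepsilon_i(d_1+2j_if_1)$ with $\varepsilon_i=\pm1$ and $j_i\in\Z$. Then
\begin{equation}\label{eq:cross}
\zeta_i\cdot\omega_i=2\varepsilon_i(j_i-t_i),\qquad c_1\cdot\zeta_i=-\varepsilon_i .
\end{equation}
Over the circle $\R/2\Z$ there are two choices of $t_i=j_i$ and two choices of $\varepsilon_i$. So there are exactly $4^k$ reducible solutions of index at most $-k$. Each is a transverse zero of $(\zeta\cdot\omega_0,\dots,\zeta\cdot\omega_k)$.

\emph{Step 4: their contributions.} All solutions of index less than $-k$ are irreducible and have negative expected dimension in the family. We remove them as in Step 1 of Lemma \ref{lem:regular}. The reducible solutions just found persist under this small perturbation, because they are transverse within the reducible locus. The parametrized moduli space of index $-k$ is now compact.

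At a reducible solution, write $\ad P'=\R\oplus L_\zeta$, where $c_1(L_\zeta)=\zeta$. The trivial summand has index $-(k+2)$, so the other summand has complex index $1$. After solving for the parameter and the abelian part, the moduli space is locally the quotient by $S^1$ of the zero set of an equivariant map $\C^{j+1}\to\C^j$; compare \cite{DonIrr} and \cite[\S4.3]{DK}. Remove a small neighborhood of each reducible solution. Then make the remaining moduli space transverse, also on its boundary. We obtain a compact oriented $1$-manifold. By Proposition \ref{prop:dg}, its boundary over the two ends counts $D_F$ and $D_S$. Its boundary at a reducible solution counts, up to sign, the Euler number of $\mathcal O(1)^{\oplus j}$ on $\CP^j$, which is $1$.

Up to one global sign, the sign at a reducible solution is a product of two factors. The first is the local degree of $(\zeta\cdot\omega_0,\dots,\zeta\cdot\omega_k)$. By \eqref{eq:cross}, it is a constant times $\prod_i\varepsilon_i$. The second compares the orientations of the nontrivial summand defined by $\bfJ$ and by the complex structure of $L_\zeta$. After the deformation to the Dolbeault operator on $L_\zeta\oplus L_\zeta^{-1}$, the two complex structures agree on $L_\zeta$ and are opposite on $L_\zeta^{-1}$. By the index theorem, the second factor is a constant times
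\[
(-1)^{(\zeta^2-c_1\cdot\zeta)/2},
\]
as in \cite{DonOr}. By \eqref{eq:cross}, this is again a constant times $\prod_i\varepsilon_i$. All $4^k$ contributions therefore have the same sign, and $D_F-D_S=\pm4^k$.
\end{proof}

\subsection{Nonexistence in high degrees}

\begin{proposition}\label{prop:nonexist}
If $\ell\ge2\lfloor n/2\rfloor$, then no symmetric monoidal functor $\Theta:\BI^{(n)}\to\D_{\le\ell}$ restricts on $\BI^\partial$ to the symmetric monoidal functor $CI$.
\end{proposition}

\begin{proof}
Suppose that $\Theta$ exists, and put $k=2\lfloor n/2\rfloor\ge n-1$. The complements $\bM_F$ and $\bM_S$ contain all the summands $Q_i$, so they have $b^+\ge k$. Hence all cobordisms in \eqref{eq:twocuts} lie in $\BI^{(n)}$.

We pass to the ordinary symmetric monoidal categories whose morphisms are homotopy classes of maps from $T^k$ to the mapping spaces. Since $\ell\ge k$, the categories obtained from $\D$ and from $\D_{\le\ell}$ are the same. We claim that
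\begin{equation}\label{eq:forced}
\Theta(\bM_F)=CI(\bM_F),\qquad\Theta(\bN_F)=CI(\bN_F).
\end{equation}

In the identity cylinder of $\bY_F$, take a tubular neighborhood $\bN':\varnothing\to\bY'$ of a parallel copy of the torus $F$. Its complement can be read in two ways as a morphism of $\BI^\partial$,
\[
\bV_+:\bY_F\to\bY_F\sqcup(\bY')^\vee,\qquad\bV_-:\bY_F\sqcup\bY'\to\bY_F .
\]
Gluing the neighborhood back restores the cylinder. So Theorem \ref{thm:main} gives
\begin{equation}\label{eq:unit}
\bigl(\id\otimes CI((\bN')^\vee)\bigr)\circ CI(\bV_+)=\id=CI(\bV_-)\circ\bigl(\id\otimes CI(\bN')\bigr).
\end{equation}
The composites $(\bM_F\sqcup\id)\circ\bV_+$ and $\bV_-\circ(\bN_F\sqcup\id)$ also lie in $\BI^\partial$, where $\Theta$ and $CI$ agree. Therefore
\begin{align*}
(\Theta(\bM_F)\otimes\id)\circ CI(\bV_+)&=(CI(\bM_F)\otimes\id)\circ CI(\bV_+),\\
CI(\bV_-)\circ(\Theta(\bN_F)\otimes\id)&=CI(\bV_-)\circ(CI(\bN_F)\otimes\id).
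\end{align*}
Postcompose the first equation with $CI((\bN')^\vee)$, and precompose the second with $CI(\bN')$. Then \eqref{eq:unit} gives \eqref{eq:forced}.

By \eqref{eq:forced} and Proposition \ref{prop:count}, the class $\Theta(\bX)$ evaluates to $\pm4^k$ on $[T^k]$. By \eqref{eq:twocuts}, it also factors through $\Theta(\bY_S)\simeq CI(\bY_S)\simeq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
Repeat the preceding proof with $k=0$, replacing $CI$ by the symmetric monoidal functor $H_*(CI(-)\otimes\Bbbk)$. An extension would assign both $0$ and $\pm1$ to the closed cobordism $\CP^2\#9\overline{\CP}{}^2$ of Construction \ref{cons:family}. The second assertion follows by taking homology with coefficients in $\Bbbk$.
\end{proof}

\begin{thebibliography}{Don87b}

\bibitem[AGV22]{AGV} M. Abouzaid, Y. Groman, and U. Varolgunes, \emph{Framed $E_2$ structures in Floer theory}, arXiv:2210.11027.

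\bibitem[Ati88]{Ati} M. Atiyah, \emph{Topological quantum field theories}, Publ. Math. IH\'ES \textbf{68} (1988).

\bibitem[BK20]{BK} D. Baraglia and H. Konno, \emph{A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. \textbf{24} (2020).

\bibitem[CS19]{CS} D. Calaque and C. Scheimbauer, \emph{A note on the $(\infty,n)$-category of cobordisms}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem[Del71]{Del} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[DW59]{DW} A. Dold and H. Whitney, \emph{Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. \textbf{69} (1959).

\bibitem[Don87a]{DonIrr} S. K. Donaldson, \emph{Irrationality and the $h$-cobordism conjecture}, J. Differential Geom. \textbf{26} (1987).

\bibitem[Don87b]{DonOr} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987).

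\bibitem[Don02]{DonBook} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.

\bibitem[DK90]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[GH15]{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015).

\bibitem[GZ98]{GZ} L. G\"ottsche and D. Zagier, \emph{Jacobi forms and the structure of Donaldson invariants for $4$-manifolds with $b_+=1$}, Selecta Math. \textbf{4} (1998).

\bibitem[Hau21]{Hau} R. Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. \textbf{149} (2021), arXiv:1901.08264.

\bibitem[Kon21]{Kon} H. Konno, \emph{Characteristic classes via $4$-dimensional gauge theory}, Geom. Topol. \textbf{25} (2021).

\bibitem[KoM94]{KoM} D. Kotschick and J. W. Morgan, \emph{$SO(3)$-invariants for $4$-manifolds with $b_2^+=1$. II}, J. Differential Geom. \textbf{39} (1994).

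\bibitem[Kro05]{Kro} P. B. Kronheimer, \emph{Four-manifold invariants from higher-rank bundles}, J. Differential Geom. \textbf{70} (2005).

\bibitem[KM11a]{KMknot} P. B. Kronheimer and T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011).

\bibitem[KM11b]{KMunknot} P. B. Kronheimer and T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES \textbf{113} (2011).

\bibitem[Law23]{Law} T. Lawson, \emph{Lax monoidality for products of enriched higher categories}, arXiv:2305.15204.

\bibitem[LL01]{LL} T.-J. Li and A.-K. Liu, \emph{Family Seiberg--Witten invariants and wall crossing formulas}, Comm. Anal. Geom. \textbf{9} (2001).

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[NS18]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[Rub98]{Rub} D. Ruberman, \emph{An obstruction to smooth isotopy in dimension $4$}, Math. Res. Lett. \textbf{5} (1998).

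\bibitem[Wal64]{Wall} C. T. C. Wall, \emph{Diffeomorphisms of $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964).

\bibitem[Ye26]{Ye} F. Ye, \emph{An $\infty$-categorical TQFT from instantons}, arXiv:2606.29902.

\end{thebibliography}

\end{document}
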